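\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{obs}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\OO}{\mathcal{O}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof that Guarding Almost Convex Polygons\\ Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Vertex-Vertex Art Gallery}, one is given a simple polygon with $n$ vertices and asks whether some $k$ of them together see all the others. Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi [SoCG'20] proved that this can be decided in time $r^{\OO(r^2)}n^{\OO(1)}$, where $r$ is the number of reflex vertices. Their proof develops a theory of monotone views and then passes through three reductions, ending at \textsc{2-SAT}.

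We prove the same theorem from one geometric lemma and one greedy rule. Cut the boundary into $r$ chains at the reflex vertices, and guess a chain for each guard and a ranking of the guards for each chain. Start every guard at the beginning of its chain. While some vertex is unseen, advance the highest-ranked guard that could see it from further ahead. For the right guess, no guard ever walks past its place in a solution. The proof uses no constraint satisfaction algorithm and no general position assumption. It also covers \textsc{Vertex-Boundary} and \textsc{Boundary-Vertex Art Gallery}.
\end{abstract}

\section{Introduction}

Two points of a simple polygon $P$ \emph{see} each other when the segment joining them stays in $P$. An instance of \textsc{Art Gallery} specifies $P$, a set $G\subseteq P$ of permitted guard positions, a set $C\subseteq P$ of points to be watched, and an integer $k$. A \emph{solution} is a set of at most $k$ points of $G$ such that each point of $C$ is seen by one of them. In the name \textsc{X-Y Art Gallery}, the words \textsc{X} and \textsc{Y} describe $G$ and $C$: \textsc{Vertex} stands for the vertex set, \textsc{Boundary} for the boundary, and \textsc{Point} for all of $P$. Our main subject is \textsc{Vertex-Vertex Art Gallery}, that is, domination in the visibility graph of $P$.

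\paragraph{1.1. Background: Earlier Algorithmic Work.}
We recall only the work that bears on exact algorithms. For the combinatorial side of the subject, see O'Rourke~\cite{ORourke}.

\head{Hardness.} NP-hardness for vertex guards goes back to Lee and Lin~\cite{LeeLin}. Abrahamsen et al.~\cite{AAM} proved that the \textsc{Point-Point} variant is $\exists\mathbb{R}$-complete, whereas Stade~\cite{Stade} recently placed the \textsc{Boundary-Boundary} variant in NP.

\head{Parameterized Complexity.} Bonnet and Miltzow~\cite{BM} proved W[1]-hardness with respect to $k$, for both point guards and vertex guards. Giannopoulos then asked whether the number $r$ of reflex vertices is a tractable parameter (see~\cite{AKLSZ}). Agrawal et al.~\cite{AKLSZ} showed that it is for the \textsc{Vertex-Vertex}, \textsc{Vertex-Boundary} and \textsc{Boundary-Vertex} variants. Hengeveld and Miltzow~\cite{HM} did so for the \textsc{Point-Point} variant in polygons of fixed vision-stability.

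Later, Bonnet et al.~\cite{TWW8} bounded the twin-width of a polygon's visibility graph by a function of its independence number, which is at most $r+1$. Through first-order model checking, this gives a second proof that \textsc{Vertex-Vertex Art Gallery} is fixed-parameter tractable (FPT) in $r$. That route rests on Ramsey-type arguments and the theory of twin-width, and it does not come with the time bound of~\cite{AKLSZ}.

\paragraph{1.2. The Theorem of Agrawal et al.\ and Our Contribution.}
We give a short, direct proof of the main theorem of~\cite{AKLSZ}.

\begin{theorem}[Agrawal et al.~\cite{AKLSZ}]\label{thm:main}
On simple polygons with $n$ vertices, $r$ of which are reflex, \textsc{Vertex-Vertex Art Gallery} can be solved in time $r^{\OO(r^2)}n^{\OO(1)}$.
\end{theorem}

Since $r$ guards suffice in a non-convex polygon, this will follow from a more explicit statement.

\begin{theorem}\label{thm:annotated}
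If $r\geq 1$ and $G$ and $C$ are arbitrary sets of vertices, then \textsc{Art Gallery} can be solved in time $r^k\,(k!)^r\,n^{\OO(1)}$.
\end{theorem}

The original proof starts with eight lemmas on the first and last vertex that a guard sees in a convex part of the boundary. It then reduces the problem to a structured variant. This variant is encoded by monotone binary constraints, using eight case-dependent families of functions, and the constraints are finally translated to \textsc{2-SAT}. Here Lemmas~\ref{lem:closure} and~\ref{lem:complete} replace all of these steps. In particular, we need neither that a guard sees an interval of each convex part, nor that the ends of this interval move monotonically.

\paragraph{1.3. Our Methods.}
We cut the boundary just before every reflex vertex and order all the resulting chains counterclockwise. The geometric lemma (Section~\ref{sec:claim}) says that the visible pairs between two chains are closed under coordinatewise minimum. Consequently, guards only ever have to move in one direction.

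It remains to decide which guard to move when a vertex $v$ is unseen (Section~\ref{sec:greedy}). Among the guards that could see $v$ from further ahead, it is safe to move the one that, in a fixed solution, sees furthest along the chain of $v$. To follow this rule one needs to know only a permutation of the guards for each chain, and we try all possibilities.

Several ingredients have earlier sources. From~\cite{AKLSZ} we take the cutting of the boundary at reflex vertices, the idea of guessing where each guard lies and in what order the guards serve each part, and the discretization in Section~\ref{sec:discretization}. The nearest relative of Lemma~\ref{lem:closure} is their observation that two disjoint lines of sight between convex parts enclose a convex polygon (the proof of Lemma~3.5 in the arXiv version). Reading off a blocking vertex from a shortest path is a standard device in the study of visibility graphs; see Ghosh~\cite{Ghosh}. Closure under minimum is a classical source of tractability, due to Gutjahr, Welzl and Woeginger~\cite{GWW} for graph homomorphisms and to Jeavons and Cooper~\cite{JC} for general constraints. Our algorithm follows their principle of raising lower bounds until they form a solution. What we add is that closure under minimum is the only property of the chains that is needed, together with the ranking rule that applies it directly to domination.

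\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Polygons.} We regard $P$ as a closed region with boundary $\partial P$, and number its vertices $V=\{1,\ldots,n\}$ counterclockwise. A vertex is \emph{reflex} if its interior angle exceeds $180^\circ$. Angles of exactly $180^\circ$ and other collinearities are allowed. If $r=0$, then $P$ is convex and any one guard sees everything. We therefore assume that $r\geq 1$ and that vertex $1$ is reflex.

\head{Paths.} We use two textbook facts. For the first, see for example~\cite{LP}. The second is a consequence of the Jordan curve theorem.

\begin{prop}\label{prop:shortest}
Any two points of $P$ are joined by a shortest path in $P$. Such a path is a simple polygonal path, and it turns only at reflex vertices of $P$.
\end{prop}

\begin{prop}\label{prop:cross}
If four distinct points $x_1,x_2,x_3,x_4$ occur in this cyclic order on $\partial P$, then every path in $P$ from $x_1$ to $x_3$ meets every path in $P$ from $x_2$ to $x_4$.
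\end{prop}

\noindent\textbf{Visibility.} A line of sight may touch or run along $\partial P$, and each point sees itself. The pairs of vertices that see each other can be listed in polynomial time. The following observation is folklore.

\begin{obs}\label{obs:reflex}
Every point of $P$ is seen by a reflex vertex.
\end{obs}

\begin{proof}
Take a shortest path from the point to vertex $1$. Its first segment ends at a turn or at vertex $1$, and so at a reflex vertex.
\end{proof}

\section{A Direct Algorithm for Art Gallery}\label{sec:algorithm}

We first prove the closure property (Section~\ref{sec:claim}). We then give the algorithm and deduce Theorems~\ref{thm:main} and~\ref{thm:annotated} (Section~\ref{sec:greedy}).

\subsection{A Single Structural Claim}\label{sec:claim}

\begin{definition}
A \emph{chain} consists of a reflex vertex and all vertices that follow it counterclockwise, up to but excluding the next reflex vertex.
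\end{definition}

Thus the $r$ chains partition $V$ into intervals, and only the smallest vertex of a chain is reflex.

\begin{lem}\label{lem:closure}
Let $a\leq a'$ be vertices of one chain, and let $b\leq b'$ be vertices of one chain, possibly the same. If $a$ sees $b'$ and $a'$ sees $b$, then $a$ sees $b$.
\end{lem}

Informally, a shortest path from $a$ to $b$ cannot reach a reflex vertex without crossing one of the two given lines of sight. The small disc in the proof takes care of reflex vertices that lie on a line of sight.

\begin{proof}
Suppose that $a$ does not see $b$. Then $a<a'$ and $b<b'$, and a shortest path $\pi$ from $a$ to $b$ turns at a reflex vertex $\rho\notin\{a,b\}$. The statement is symmetric in $(a,a')$ and $(b,b')$, so we may assume that $\rho$ lies on the counterclockwise part of $\partial P$ from $a$ to $b$. None of $a+1,\ldots,a'$ is reflex. Hence $a,a',\rho,b$ are distinct and occur in this cyclic order. Let $\sigma\subseteq P$ be the segment $\overline{a'b}$.

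Choose a closed disc $D$ centered at $\rho$, so small that it contains no other vertex, meets only the two edges at $\rho$, and misses $\sigma$ unless $\rho\in\sigma$. Let $p$ and $q$ be the points where the segments of $\pi$ entering and leaving $\rho$ meet the circle $\partial D$. As $\pi$ turns at $\rho$, these points bound an arc $\alpha$ of $\partial D$ that is shorter than a semicircle. This arc is not contained in $P$. Otherwise the sector $P\cap D$ would contain $\overline{pq}$, which would shorten $\pi$. So, following $\alpha$ from $p$, we first meet $\partial P$ at a point $z\neq q$ (possibly $z=p$).

The point $z$ is interior to an edge at $\rho$, so $a,a',z,b$ are distinct and in cyclic order. By Proposition~\ref{prop:cross}, $\sigma$ meets the path that follows $\pi$ from $a$ to $p$ and then $\alpha$ from $p$ to $z$. However, it meets neither part.
\begin{itemize}
\item Once $\pi$ reaches a point of $\sigma$, it runs straight along $\sigma$ to $b$, because it is shortest. Since $\pi$ turns at $\rho$, its part from $a$ to $p$ misses $\sigma$.
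\item If $\rho\notin\sigma$, then $\sigma$ misses $D$. If $\rho\in\sigma$, then $\pi$ leaves $\rho$ along $\sigma$, so $\sigma$ meets $\partial D$ only at $q$ and at the antipode of $q$. The part of $\alpha$ from $p$ to $z$ contains neither point.
\end{itemize}
This contradiction proves the lemma.
\end{proof}

\subsection{Advancing the Guards}\label{sec:greedy}

Let $G,C\subseteq V$; for Theorem~\ref{thm:main}, take $G=C=V$. Discarding trivial cases, we assume that $C\neq\emptyset$ and $1\leq k\leq n$. The guards are named $1,\ldots,k$, and several of them may stand on the same vertex.

\begin{definition}
A \emph{track} is a non-empty intersection of a chain with $G$. A \emph{plan} assigns to each guard $i$ a track $T_i$, and to each chain a \emph{ranking}, that is, a linear order of the $k$ guards.
\end{definition}

\noindent\textbf{Algorithm.} For every plan, place each guard $i$ at $g_i=\min T_i$ and repeat the following steps.
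\begin{enumerate}
\item If $g_1,\ldots,g_k$ together see all of $C$, answer \textsc{Yes} and stop. Otherwise, pick any $v\in C$ that none of them sees.
\item Call guard $i$ \emph{eligible} if some $u\in T_i$ with $u>g_i$ sees $v$. If no guard is eligible, abandon the plan.
\item Take the eligible guard $i$ that is highest in the ranking of the chain containing $v$, and move $g_i$ to the next vertex of $T_i$.
\end{enumerate}
If all plans are abandoned, answer \textsc{No}.

\head{Correctness.} The algorithm answers \textsc{Yes} only when it holds a solution. The next lemma gives the converse.

\begin{lem}\label{lem:complete}
If the instance has a solution, then some plan is never abandoned.
\end{lem}

\begin{proof}
List a solution as $s_1,\ldots,s_k$, with repetitions if necessary. Let $T_i$ be the track containing $s_i$. For a chain $B$, let $\last(i,B)$ be the largest vertex of $B$ seen by $s_i$, or $0$ if there is none. In the ranking of $B$, put guards with larger $\last(i,B)$ higher, breaking ties arbitrarily. We show that the run for this plan maintains the invariant
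\[ g_i\leq s_i \qquad\text{for all } i, \]
which holds at the start.

Suppose that the invariant holds and Step~1 picks a vertex $v$, in chain $B$. Some $s_j$ sees $v$. Since $g_j$ does not, we have $g_j<s_j$. So $j$ is eligible, and the plan is not abandoned.

Let $i$ be the guard chosen in Step~3, and let $u>g_i$ be a vertex of $T_i$ that sees $v$. Guard $i$ ranks at least as high as $j$, so
\[ v':=\last(i,B)\;\geq\;\last(j,B)\;\geq\; v. \]
If $g_i=s_i$, then $g_i$ sees $v'$ while $u$ sees $v$. Lemma~\ref{lem:closure}, applied to $g_i\leq u$ and $v\leq v'$, then shows that $g_i$ sees $v$, contrary to the choice of $v$. Hence $g_i<s_i$. As $s_i\in T_i$, the move preserves the invariant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:annotated}]
There are at most $r^k(k!)^r$ plans. Guards only move forward, so each run ends after at most $kn$ moves and takes polynomial time. By Lemma~\ref{lem:complete}, if a solution exists, then some run ends with \textsc{Yes}. This proves Theorem~\ref{thm:annotated}.

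Now let $G=C=V$. If $k\geq r$, the answer is \textsc{Yes} by Observation~\ref{obs:reflex}. Otherwise $r^k(k!)^r\leq r^{r+r^2}$, and Theorem~\ref{thm:main} follows.
\end{proof}

\section{Discretization for the Two Boundary Variants}\label{sec:discretization}

The main proof is now complete. In this section we recover the two companion results of~\cite{AKLSZ}, using the discretization introduced there.

Let $Z$ consist of the vertices of $P$ and all points at which a line through two vertices meets an edge not contained in that line. This set has $\OO(n^3)$ points and can be computed in polynomial time. Call the open segments that make up $\partial P\setminus Z$ \emph{pieces}.

\begin{lem}\label{lem:piece}
A vertex $w$ of $P$ that sees one point of a piece $I$ sees all of $I$.
\end{lem}

\begin{proof}
Let $e$ be the edge containing $I$. If $w$ is on the line through $e$, the claim follows from $e\subseteq P$, so assume that it is not. The points of $I$ seen by $w$ form a closed subset of $I$, because $P$ is closed. As $I$ is connected, it suffices to show that this subset is also open.

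Let $w$ see $x\in I$. Since $x\notin Z$, the line through $w$ and $x$ contains no vertex other than $w$. An edge meeting the relative interior of $\overline{wx}$ would therefore cross it properly, which is impossible as $\overline{wx}\subseteq P$. So this relative interior lies in the interior of $P$, and $\overline{wx}$ has positive distance from all edges except $e$ and the two edges at $w$. It is parallel to none of these three. Hence its relative interior stays in the interior of $P$ when $x$ moves slightly along $e$.
\end{proof}

\begin{theorem}[Agrawal et al.~\cite{AKLSZ}]
Both \textsc{Boundary-Vertex Art Gallery} and \textsc{Vertex-Boundary Art Gallery} can be solved in time $r^{\OO(r^2)}n^{\OO(1)}$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:reflex}, we may assume that $k<r$. Let $V'$ consist of $Z$ and the midpoints of all pieces. By Lemma~\ref{lem:piece}, each point of $\partial P$ sees exactly the same members of $V$ as some point of $V'$. So \textsc{Boundary-Vertex Art Gallery} is equivalent to the instance with $(G,C)=(V',V)$, and \textsc{Vertex-Boundary Art Gallery} to the instance with $(G,C)=(V,V')$. Declaring all points of $V'$ to be vertices creates no new reflex vertex, so Theorem~\ref{thm:annotated} applies to both.
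\end{proof}

\end{document}
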